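\documentclass[reqno,11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\dwn}{\triangledown}
\newcommand{\lef}{\triangleleft}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Optimal discrepancy bounds for cut and project sets\\ Lattice point counting at all scales}
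\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cut and project set is the projection of the lattice points lying in a slab. We bound the error in counting its points in a large region by an explicit integral of a diophantine function of the dual lattice, with no hypothesis on the lattice. This removes the loss in the exponent in a theorem of Koivusalo and Lagac\'e and extends it to all rates of growth. We also show that their diophantine condition is necessary. For windows and regions whose boundaries have codimension less than one, the integral is the exact order of the worst discrepancy, for every lattice and at every scale. For regions of finite perimeter we find the optimal exponent for every lattice. For balls we extend G\"otze's theorem on ellipsoids to cut and project sets. This gives the optimal exponent in terms of the diophantine type, except in two pairs of dimensions where the question contains the Gauss circle and sphere problems.
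\end{abstract}

\section{Introduction}

\subsection{Cut and project sets}
Cut and project sets are the standard mathematical models of quasicrystals. One starts from an orthogonal decomposition
\[
\E=\E_\dwn\oplus\E_\lef\cong\R^d\oplus\R^m,\qquad d,m\ge1,
\]
in which vectors are written $x=(x_\dwn,x_\lef)$. A lattice $\Gamma\subset\E$, a vector $z\in\E$ and a bounded \emph{window} $W\subset\E_\lef$ determine the \emph{cut and project set}
\[
\Lambda=\{\gamma_\dwn:\gamma\in\Gamma+z,\ \gamma_\lef\in W\}.
\]
Its \emph{discrepancy} in the dilates of a bounded \emph{search region} $\Omega\subset\E_\dwn$ is
\[
\Delta(t\Omega,W;z):=\#\big((\Gamma+z)\cap(t\Omega\times W)\big)-\frac{\vol(\Omega)\vol(W)}{\covol(\Gamma)}\,t^d .
\]
The first term is $\#(\Lambda\cap t\Omega)$ under the usual assumption that $\gamma\mapsto\gamma_\dwn$ is injective on $\Gamma$. Otherwise it counts points with multiplicity.

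For $0<s\le1$, a bounded set $A\subset\R^k$ is \emph{$s$-regular} if there is $M$ such that
\begin{equation}\label{eq:reg}
\vol\{y:\dist(y,\partial A)<r\}\le Mr^s\qquad(0<r\le1).
\end{equation}
Given an increasing unbounded function $\psi$, the dual lattice $\Gamma^\dagger$ is \emph{$\psi$-repellent} if $|\xi_\lef|>\psi(|\xi_\dwn|^{-1})$ for all nonzero $\xi\in\Gamma^\dagger$. The main theorem of Koivusalo and Lagac\'e \cite[Theorem 1.2]{KL} asserts that
\begin{equation}\label{eq:KL}
|\Delta(t\Omega,W;z)|\lesssim_\delta t^d\psi(t)^{-s(1-\delta)}\qquad\text{for every }\delta>0
\end{equation}
when $W$ is $s$-regular, $\Omega$ has finite perimeter, $\Gamma$ satisfies an irrationality condition, and $\Gamma^\dagger$ is $\psi$-repellent for some $\psi$ growing more slowly than every power.\footnote{Definition 1.1 of \cite{KL} prints $\psi(|\xi_\dwn|)^{-1}$; we follow the convention of their proofs and appendix. Finite perimeter enters their proof through \eqref{eq:reg}, and we take it to mean $1$-regular.} Our aim is to find the best bound of this kind.

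\subsection{Uniform upper bounds for discrepancy}
In place of a diophantine hypothesis, we attach a function to every lattice.

\begin{defi}
The \emph{repulsion function} of $\Gamma$ is
\[
\psi_\Gamma(u):=\min\{1+|\xi_\lef|:\ \xi\in\Gamma^\dagger\setminus\{0\},\ |\xi_\dwn|\le1/u\},\qquad u>0.
\]
\end{defi}

This function is nondecreasing, and $1\le\psi_\Gamma(u)\lesssim u^{d/m}$ for $u\ge1$ by Minkowski's theorem. If $\Gamma^\dagger$ is $\psi$-repellent, then $\psi_\Gamma\ge\psi$. The geometry of each set enters through a single number.

\begin{defi}\label{def:order}
A bounded set $A\subset\R^k$ \emph{has order $\sigma$} in each of the following cases.
\begin{itemize}
\item[\textbf{(R)}] $0<\sigma\le1$ and $A$ is $\sigma$-regular.
\item[\textbf{(C)}] $k\ge2$, $\sigma=\frac{2k}{k+1}$, and $A$ is a convex body with $|\widehat{\chi_A}(\xi)|\lesssim|\xi|^{-(k+1)/2}$. This decay holds when $\partial A$ is smooth and positively curved \cite{Hlawka}.
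\item[\textbf{(E)}] $A$ is an ellipsoid, and either $k\ge5$ and $\sigma=2$, or $k=4$ and $1<\sigma<2$.
\end{itemize}
\end{defi}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\E$ be any lattice. Let $\Omega$ have order $\sigma$ and $W$ have order $s$, where $\min(s,\sigma)\le1$. There is $C$ such that for all $z\in\E$ and $t\ge2$,
\begin{equation}\label{eq:main}
|\Delta(t\Omega,W;z)|\le C\,t^{d-\sigma}\int_1^t\frac{u^{\sigma-1}}{\psi_\Gamma(u)^s}\de u .
\end{equation}
The constant depends on a set of type \textbf{(R)} only through its order, its diameter and the constant in \eqref{eq:reg}.
\end{theorem}

Together with the lower bounds below, this gives \eqref{eq:KL} with $\delta=0$, as well as a converse.

\begin{cor}\label{cor:iff}
Let $0<s\le1$ and let $\Omega$ have order $\sigma$ and positive volume. Let $\psi$ be positive and nondecreasing, and suppose that $u^{-\kappa}\psi(u)^s$ is eventually nonincreasing for some $\kappa<\sigma$. For any lattice $\Gamma$ the following are equivalent:
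\begin{enumerate}
\item[(i)] $\psi_\Gamma(u)\gtrsim\psi(u)$ as $u\to\infty$;
\item[(ii)] for every $s$-regular window $W$, $\ \sup_z|\Delta(t\Omega,W;z)|\lesssim_W t^d\psi(t)^{-s}$ as $t\to\infty$.
\end{enumerate}
\end{cor}

The condition on $\psi$ holds for powers of logarithms and of iterated logarithms, and for $u^\mu$ with $\mu s<\sigma$. Some condition of this type is needed even for \eqref{eq:KL}, which can fail when a slowly growing $\psi$ has large jumps (Remark \ref{rem:jump}). For an arbitrary slowly growing $\psi\le\psi_\Gamma$, splitting the integral in \eqref{eq:main} at $t^{1-\delta}$ gives the bound $t^d\psi(t^{1-\delta})^{-s}$.

Theorem \ref{thm:main} also detects curvature of the window. For instance, let $W$ be a ball, $m\ge5$, and $\psi_\Gamma\gtrsim\log$. For regions of finite perimeter we obtain $t^d(\log t)^{-2}$, whereas \eqref{eq:KL} gives $t^d(\log t)^{-1+\delta}$.

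When $d=m=s=\sigma=1$, the estimate \eqref{eq:main} is the classical bound for the discrepancy of $(n\alpha)$ by a sum of partial quotients \cite[Chapter 2]{KN}. In higher dimensions, Haynes, Kelly and Weiss \cite{HKW} obtained power savings under diophantine conditions. Haynes, Julien, Koivusalo and Walton \cite{HJKW} and R\"uhr, Smilansky and Weiss \cite{RSW} proved bounds for almost every lattice. In the last two works the window is chosen before the lattice, and the error can then be smaller than in the worst case studied here. The recent theorems of Haynes \cite{Haynes} and Coronel \cite{Coronel} on biLipschitz equivalence, for interval windows, absorb the large fluctuations into a change of coordinates.

\subsection{Averaging and lower bounds}
In the appendix to \cite{KL}, Bj\"orklund and Hartnick show that for $s=1$ the exponent in \eqref{eq:KL} cannot be pushed past $-1$ for certain lattices; see also \cite{BH}. The next result holds for every lattice and every $s$, and it loses no unbounded factor.

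\begin{theorem}\label{thm:lower}
Let $\Gamma$ be any lattice, $0<s\le1$, $K\ge1$, and let $\Omega\subset\B(0,K/6)$ have positive volume. For every sequence $t_n\to\infty$ there is an open $s$-regular window $W$ such that
\[
\limsup_{n\to\infty}\ \frac{\psi_\Gamma(Kt_n)^{s}}{t_n^d}\int_{\E/\Gamma}|\Delta(t_n\Omega,W;z)|\de z>0 .
\]
\end{theorem}

When both sets may vary, every scale in \eqref{eq:main} contributes. Let $\mathcal R_s(M)$ be the class of open subsets of $\B(0,M)$ satisfying \eqref{eq:reg}, and put
\[
\Delta^*_{\sigma,s}(t):=\sup\big\{|\Delta(t\Omega,W;z)|:\ \Omega\in\mathcal R_\sigma(M),\ W\in\mathcal R_s(M),\ z\in\E\big\}.
\]

\begin{theorem}\label{thm:exact}
Let $\Gamma$ be any lattice and let $M$ be large enough in terms of $d,m,s,\sigma$. If $0<s,\sigma<1$, then for all $t\ge2$,
\[
\Delta^*_{\sigma,s}(t)\asymp t^{d-\sigma}\int_1^t\frac{u^{\sigma-1}}{\psi_\Gamma(u)^s}\de u .
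\]
For all $0<s,\sigma\le1$ we have $\Delta^*_{\sigma,s}(t)\gtrsim t^{d-\sigma}\sup_{1\le u\le t}u^\sigma\psi_\Gamma(u)^{-s}$, which is within a factor $\log t$ of \eqref{eq:main}.
\end{theorem}

\subsection{Optimal exponents for lattice points in thin slabs}
Define the \emph{diophantine exponent} of $\Gamma$ by
\[
\mu=\mu(\Gamma):=\liminf_{u\to\infty}\frac{\log\psi_\Gamma(u)}{\log u}\in[0,d/m].
\]
It equals $d/m$ for almost every lattice, by the Khintchine--Groshev theorem. For $0<s\le1$, let $\beta_s(\Omega)$ be the supremum of all $b$ such that $\sup_z|\Delta(t\Omega,W;z)|\lesssim_W t^{d-b}$ for every $s$-regular window $W$. This is the best power saving in the count of lattice points in the slabs $t\Omega\times W$.

\begin{theorem}\label{thm:exp}
Let $\Gamma$ be any lattice and $0<s\le1$.
\begin{enumerate}
\item[(i)] If $\Omega$ has order $\sigma$ and positive volume, then $\min(\sigma,\mu s)\le\beta_s(\Omega)\le\mu s$.
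\item[(ii)] The least value of $\beta_s(\Omega)$ over regions of finite perimeter is $\min(1,\mu s)$. It is attained by a cube.
\item[(iii)] Let $\Omega$ be the unit ball, and exclude the case where $m=1$, $d\in\{2,3\}$ and $\mu s>\frac{2d}{d+1}$. Then $\beta_s(\Omega)\ge\min(2,\mu s)$, with equality if $|\gamma|^2\in\Z$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

Every value of $\mu$ that occurs is taken by a rotated copy of $\Z^{d+m}$ (Remark \ref{rem:rotate}), so (iii) is the best bound in terms of $\mu$.

For $\psi\asymp u^\mu$, Theorems 4.5 and 4.3 of \cite{KL} state the savings
\[
\frac{ds}{ds+m+1/\mu}<1\qquad\text{and}\qquad\frac{2ds}{(d+1)(s+1/\mu)+2m}<\frac{2d}{d+1}
\]
for regions of finite perimeter and for curved regions respectively. Part (i) improves them whenever they are smaller than $\mu s$. For $d\ge2$ and small $\mu$ they exceed $\mu s$, and (i) shows that they cannot then hold in general. In that range, the parameter optimised in \cite[Section 6.3]{KL} lies outside its permitted interval.

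The cases excluded in (iii) contain well-known open problems. Take $\Gamma=\{(n,k+\alpha\cdot n):n\in\Z^d,\,k\in\Z\}$ with $\alpha$ badly approximable, and $W=[0,1)$. Then $\psi_\Gamma(u)\asymp u^d$, and the slab count is $\#(\Z^d\cap t\Omega)$. For $d=2,3$ we meet the Gauss circle and sphere problems. For $d\ge5$ the same example shows that Theorem \ref{thm:main} contains G\"otze's bound $O(t^{d-2})$ for ellipsoids \cite{Gotze}.

We leave the logarithmic gap in Theorem \ref{thm:exact} open when $\max(s,\sigma)=1$. We make no claim of optimality for windows of order $s>1$, or for general bodies of type \textbf{(C)} when $\mu s>\frac{2d}{d+1}$.

\subsubsection*{Plan of the paper}
Section \ref{sec:notation} fixes notation. In Section \ref{sec:general} we state a counting theorem at a single scale, uniform over a noncompact family of lattices. Section \ref{sec:approx} contains the tools for adding up the scales, and Section \ref{sec:upper} proves the upper bounds for sets of types \textbf{(R)} and \textbf{(C)}. Ellipsoids need a mean value estimate, which is proved in Section \ref{sec:mean} and applied in Section \ref{sec:ellipsoid}. Section \ref{sec:lower} proves the lower bounds, Corollary \ref{cor:iff} and Theorem \ref{thm:exp}.

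\section{Notation and definitions}\label{sec:notation}

We write $f\lesssim g$ for $|f|\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. The open ball is $\B(y,r)$, the indicator function of $A$ is $\chi_A$, and $(f\otimes h)(x,y)=f(x)h(y)$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\de x$. We let $\mathcal B(R)$ be the space of real Schwartz functions whose Fourier transform is supported in $\B(0,R)$. In each dimension $k$ we fix $\varphi\in\mathcal B(1)$ with $\varphi\ge0$, $\varphi(0)>0$ and $\int\varphi=1$, and we put $\varphi_R(x)=R^k\varphi(Rx)$.

The dual of a lattice $L$ is $L^\dagger=\{\xi:\xi\cdot\gamma\in\Z\text{ for all }\gamma\in L\}$. We set
\[
\nu_L(F):=\covol(L)\sum_{\gamma\in L}F(\gamma+z),\qquad D_L(F):=\nu_L(F)-\int F .
\]
All upper bounds are uniform in $z$, which is left out of the notation. Note that $D_\Gamma(\chi_{t\Omega}\otimes\chi_W)=\covol(\Gamma)\Delta(t\Omega,W;z)$. For Schwartz functions, Poisson summation gives
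\begin{equation}\label{eq:poisson}
D_L(F)=\sum_{\xi\in L^\dagger\setminus\{0\}}\widehat F(\xi)e^{2\pi i\xi\cdot z}.
\end{equation}
Since $\nu_L$ is positive, $F^-\le F\le F^+$ implies
\begin{equation}\label{eq:sandwich}
|D_L(F)|\le\max_\pm|D_L(F^\pm)|+\int(F^+-F^-).
\end{equation}

\section{Lattice point counts and the general theorem at one scale}\label{sec:general}

We work in $\R^k\times\R^l$ and write $x=(x',x'')$. Either factor may later play the role of $\E_\dwn$. A lattice $L$ is \emph{$c$-fine} if every nonzero vector of $L^\dagger$ has length at least $c$.

\begin{theorem}\label{thm:onescale}
Let $A\subset\R^k$ have order $\sigma$ and let $c>0$. For every $c$-fine lattice $L\subset\R^k\times\R^l$, every nonnegative $h\in\mathcal B(c/2)$ on $\R^l$ and every $T\ge1$,
\[
|D_L(\chi_{TA}\otimes h)|\lesssim T^{k-\sigma}\int h ,
\]
with a constant depending only on $A,\sigma,c$ and $l$.
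\end{theorem}

The repulsion function tells us how to make $\Gamma$ fine at each scale.

\begin{lemma}\label{lem:rescale}
There is $c=c(\Gamma)>0$ such that $\Gamma_u:=\{(\gamma_\dwn/u,\ \psi_\Gamma(u)\gamma_\lef):\gamma\in\Gamma\}$ is $c$-fine for all $u\ge1$.
\end{lemma}

\begin{proof}
The dual of $\Gamma_u$ consists of the vectors $(u\xi_\dwn,\xi_\lef/\psi_\Gamma(u))$ with $\xi\in\Gamma^\dagger$. Let $\lambda$ be the least length of a nonzero vector of $\Gamma^\dagger$. If $\xi\ne0$ and $u|\xi_\dwn|\le\min(1,\lambda/2)$, then $|\xi_\lef|\ge\lambda/2$. Hence $\psi_\Gamma(u)\le1+|\xi_\lef|\le(1+2/\lambda)|\xi_\lef|$.
\end{proof}

\begin{lemma}\label{lem:fine}
Let $L$ be $c$-fine and put $\Xi=\{\xi\in L^\dagger\setminus\{0\}:|\xi''|<c/2\}$. With constants depending only on $c,k,l$:
\begin{enumerate}
\item[(a)] $\#\{\xi\in\Xi:|\xi'|\le R\}\lesssim R^k$ for all $R>0$;
\item[(b)] every unit ball contains $O(1)$ points of $L^\dagger$ and $O(1/\covol(L))$ points of $L$.
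\end{enumerate}
\end{lemma}

\begin{proof}
The set in (a) is empty for $R\le c/2$. The other claims about $L^\dagger$ hold because it is $c$-separated. A suitable multiple of a dilate of $\varphi$ is a function $F\in\mathcal B(c)$ with $F\ge\chi_{\B(0,1)}$. By \eqref{eq:poisson}, $\nu_L(F)=\int F$ for every $z$, which gives the claim about $L$.
\end{proof}

\section{Interlude I: band-limited approximation}\label{sec:approx}

The first lemma is a soft form of the Beurling--Selberg construction. See \cite{Vaaler} for functions of bounded variation and \cite{CGT} for general sets. Let $\osc_f(y,r)$ denote the oscillation of $f$ on $\B(y,r)$.

\begin{lemma}\label{lem:majorant}
Let $f:\R^k\to\R$ be measurable, bounded and rapidly decaying. Let $0<s\le1$, $c>0$, and suppose that $\int\osc_f(y,r)\de y\le M(r^s+r^k)$ for all $r>0$. For each $R\ge c$ there is $G\in\mathcal B(R)$ with
\[
|f-f*\varphi_R|\le G\quad\text{everywhere},\qquad\int G\lesssim_{c,k}MR^{-s}.
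\]
\end{lemma}

\begin{proof}
Put $U(y)=\int\varphi(v)\osc_f\big(y,(1+|v|)/R\big)\de v$. This function is bounded and rapidly decaying, and $\int U\lesssim MR^{-s}$. If $|y_1-y|<1/R$, then both $y$ and $y-v/R$ lie in $\B(y_1,(1+|v|)/R)$, so $|f-f*\varphi_R|(y)\le U(y_1)$. Averaging over $y_1$ shows that $G=(U*\varphi_R)/\int_{\B(0,1)}\varphi$ has the required properties.
\end{proof}

The lemma applies to $\chi_A$ when $A$ is $s$-regular, because $\osc_{\chi_A}(y,r)$ vanishes unless $\B(y,r)$ meets $\partial A$. We use it to split $\chi_A$ into pieces, each of which is counted at its own scale. This is a Fourier analytic relative of Laczkovich's decomposition into dyadic cubes \cite{Lacz}.

\begin{lemma}\label{lem:telescope}
Let $A\subset\R^k$ be $s$-regular. Let $\nu$ be a positive discrete measure of polynomial growth, let $v\ge0$, and put $\mathcal D(h)=\nu(h)-v\int h$. Suppose that $c\le R_0\le\dots\le R_J$, and that for each $j$,
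\[
|\mathcal D(h)|\le\eps_j\int h\qquad\text{for all nonnegative }h\in\mathcal B(R_j).
\]
Then $|\mathcal D(\chi_A)|\lesssim_{A,c}\eps_0+\sum_{j=1}^J\eps_jR_{j-1}^{-s}+vR_J^{-s}$.
\end{lemma}

\begin{proof}
Let $g_j=\chi_A*\varphi_{R_j}$, and let $G_j$ be given by Lemma \ref{lem:majorant}. Write
\[
\chi_A=g_0+\sum_{j=1}^J(g_j-g_{j-1})+(\chi_A-g_J).
\]
First, $|\mathcal D(g_0)|\le\eps_0\vol(A)$. Next, with $H_j=G_j+G_{j-1}$, the function $g_j-g_{j-1}$ is the difference of $H_j+g_j-g_{j-1}$ and $H_j$. Both are nonnegative elements of $\mathcal B(R_j)$ with integral $O(R_{j-1}^{-s})$. Hence $|\mathcal D(g_j-g_{j-1})|\lesssim\eps_jR_{j-1}^{-s}$. Finally,
\[
|\mathcal D(\chi_A-g_J)|\le\nu(G_J)+v\int G_J\le(2v+\eps_J)\int G_J\lesssim(v+\eps_J)R_J^{-s}.\qedhere
\]
\end{proof}

\section{Uniform upper bounds for the discrepancy}\label{sec:upper}

\subsection{Adding up the scales}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:onescale}]
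Write $\psi=\psi_\Gamma$ and $J=\lfloor\log_2t\rfloor$. Since $\psi$ is monotone,
\begin{equation}\label{eq:dyadic}
\int_1^t u^{\sigma-1}\psi(u)^{-s}\de u\asymp\Sigma:=\sum_{j=0}^J2^{j\sigma}\psi(2^j)^{-s}.
\end{equation}
Let $c$ be as in Lemma \ref{lem:rescale}. After rescaling $z$, we have
\begin{equation}\label{eq:scaling}
D_\Gamma(F)=u^d\psi(u)^{-m}D_{\Gamma_u}(F_u),\qquad F_u(x,y)=F\big(ux,\,y/\psi(u)\big).
\end{equation}

\textbf{Case 1: $s\le1$.} Here $W$ is $s$-regular. Put $\mathcal D(h)=D_\Gamma(\chi_{t\Omega}\otimes h)$, so that $v=t^d\vol(\Omega)$. Let $1\le u\le t$, and let $h\in\mathcal B(c\psi(u)/2)$ be nonnegative. By \eqref{eq:scaling} and Theorem \ref{thm:onescale} with $A=\Omega$ and $T=t/u$,
\[
|\mathcal D(h)|\lesssim u^d(t/u)^{d-\sigma}\int h=t^{d-\sigma}u^\sigma\int h .
\]
Lemma \ref{lem:telescope} with $R_j=c\psi(2^j)/2$ now gives
\[
|\mathcal D(\chi_W)|\lesssim t^{d-\sigma}\Big(1+\sum_{j=1}^J2^{j\sigma}\psi(2^{j-1})^{-s}\Big)+t^d\psi(2^J)^{-s}\lesssim t^{d-\sigma}\Sigma .
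\]

\textbf{Case 2: $\sigma\le1$.} Here $\Omega$ is $\sigma$-regular. Put $\mathcal D(h)=D_\Gamma(h(\cdot/t)\otimes\chi_W)$, so that $v=t^d\vol(W)$. Apply \eqref{eq:scaling} and Theorem \ref{thm:onescale} with the factors exchanged, taking $A=W$ and $T=\psi(u)$. For nonnegative $h\in\mathcal B(ct/(2u))$ this gives $|\mathcal D(h)|\lesssim t^d\psi(u)^{-s}\int h$. We take $u=2^{J-j}$ and $R_j=ct2^{j-J-1}\asymp2^j$ in Lemma \ref{lem:telescope}, and obtain
\[
|\mathcal D(\chi_\Omega)|\lesssim t^d\sum_{j=0}^J2^{-j\sigma}\psi(2^{J-j})^{-s}+t^d2^{-J\sigma}\lesssim t^{d-\sigma}\Sigma.\qedhere
\]
\end{proof}

\subsection{Regular sets and curved bodies}

\begin{proof}[Proof of Theorem \ref{thm:onescale} in case \textbf{(R)}]
Apply Lemma \ref{lem:majorant} to $\chi_A$ with $R=cT/2$, and put $f^\pm(x)=(\chi_A*\varphi_R\pm G)(x/T)$. Then $f^-\le\chi_{TA}\le f^+$ and $\int(f^+-f^-)\lesssim T^{k-\sigma}$. Since $f^\pm\otimes h\in\mathcal B(c)$, formula \eqref{eq:poisson} gives $D_L(f^\pm\otimes h)=0$. Now use \eqref{eq:sandwich}.
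\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onescale} in case \textbf{(C)}]
This is Hlawka's argument \cite{Hlawka}. Changing $z$, we may assume that $A$ contains a ball centred at $0$. Let $\rho$ be a smooth probability density supported in that ball. For $0<\eps\le1/2$ put $f^\pm=\chi_{(T\pm\eps)A}*\eps^{-k}\rho(\cdot/\eps)$. Convexity gives $f^-\le\chi_{TA}\le f^+$, and $\int(f^+-f^-)\lesssim\eps T^{k-1}$. By \eqref{eq:poisson}, the bound $|\widehat h|\le\int h$ and Lemma \ref{lem:fine}(a),
\[
|D_L(f^\pm\otimes h)|\lesssim T^{\frac{k-1}2}\sum_{\xi\in\Xi}|\xi'|^{-\frac{k+1}2}(1+\eps|\xi'|)^{-k}\int h\lesssim(T/\eps)^{\frac{k-1}2}\int h .
\]
Take $\eps=\frac12T^{-(k-1)/(k+1)}$ in \eqref{eq:sandwich}.
\end{proof}

\section{Interlude II: mean values over a family of lattices}\label{sec:mean}

Let $V=\R^k\times\R^k\times\R^{2l}$ and $n=\dim V$. For $T>0$ and $\tau\in\R$ define
\[
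a_{T,\tau}(x,\xi,w)=\big(x/T,\ T(\xi-\tau x),\ w\big).
\]
These maps satisfy
\begin{equation}\label{eq:group}
a_{S,\tau'}\,a_{T,\tau}=a_{ST,\,\tau+\tau'/T^2}.
\end{equation}
For a lattice $\Theta\subset V$ put $N(\Theta)=\#(\Theta\cap[-1,1]^n)$. No implied constant in this section depends on $\Theta$.

\begin{prop}\label{prop:mean}
Let $p>1$. For every lattice $\Theta\subset V$ and every $T\ge1$,
\[
\int_0^1N(a_{T,\tau}\Theta)^{2p/k}\de\tau\lesssim_p T^{2p-2}N(\Theta)^{2p/k}.
\]
\end{prop}

For $l=0$ this is essentially the mean value estimate of Buterus, G\"otze, Hille and Margulis \cite{BGHM}. Their induction uses the fact that the top weight occurs in only one exterior power of $V$, and this fails for $l>0$. We first prove an estimate with a loss of $T^\eps$, by the method of Eskin, Margulis and Mozes \cite{EMM}. We then remove the loss using a counting version of the multiplicative inequality of Bentkus and G\"otze \cite{BG}.

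Taking differences shows that each translate of $[0,1]^n$ contains at most $N(\Theta)$ points of $\Theta$. Covering by unit cubes therefore gives $N(g\Theta)\asymp N(\Theta)$ for $g$ in a compact subset of $\mathrm{GL}(V)$, and also
\begin{equation}\label{eq:cover}
\sum_{v\in\Theta}(1+|v|)^{-n-1}\lesssim N(\Theta),\qquad N(a_{T,\tau}\Theta)\lesssim T^kN(\Theta)\quad(T\ge1,\ |\tau|\le1).
\end{equation}
For a subgroup $H\subset\Theta$, let $|H|$ be its covolume in its span, with $|\{0\}|=1$. We use two standard facts:
\begin{equation}\label{eq:gon}
N(\Theta)\asymp\max_H|H|^{-1},\qquad|H\cap H'|\,|H+H'|\le|H|\,|H'| .
\end{equation}
The first follows from Minkowski's second theorem, both sides being comparable to $\prod_i\max(1,\lambda_i^{-1})$, where the $\lambda_i$ are the successive minima. In the second, $H$ and $H'$ are primitive and $H+H'$ denotes the smallest primitive subgroup containing them; see \cite[Lemma 5.6]{EMM}.

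\begin{lemma}\label{lem:vector}
For every nonzero $v\in\bigwedge V$ and $T\ge1$, $\ \int_{-1}^1\|a_{T,\tau}v\|^{-2/k}\de\tau\lesssim\|v\|^{-2/k}$.
\end{lemma}

\begin{proof}
The maps $a_{T,\tau}$ belong to an action of $\mathrm{SL}_2(\R)$ on $V$. The eigenvalues of $a_{T,0}$ on $\bigwedge V$ are $T^j$ with $|j|\le k$. Hence $\bigwedge V$ is a sum of irreducible representations of highest weights $r\le k$, and it suffices to treat one of them. We identify it with the polynomials $P$ of degree at most $r$, with the action $(a_{T,\tau}P)(X)=T^rP(\tau+X/T^2)$.

Let $\varrho(\tau)$ be the minimum of $1$ and the distance from $\tau$ to the complex roots of $P$. Factorising $P$ gives $|P(\tau)|\gtrsim\|P\|\varrho(\tau)^r$ for $|\tau|\le1$. Therefore
\[
\|a_{T,\tau}P\|\gtrsim\max\big(T^r|P(\tau)|,\ T^{-r}\|P\|\big)\gtrsim\|P\|\max\big(T\varrho(\tau),\ T^{-1}\big)^r .
\]
As $r\le k$, the integrand is $\lesssim\|P\|^{-2/k}\big(1+\min(T^2,(T\varrho(\tau))^{-2})\big)$. The integral of the last factor is bounded independently of $T$ and $P$.
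\end{proof}

\begin{lemma}\label{lem:lossy}
For $\eps>0$ and $T\ge1$, $\ \int_0^1N(a_{T,\tau}\Theta)^{2/k}\de\tau\lesssim_\eps T^\eps N(\Theta)^{2/k}$.
\end{lemma}

\begin{proof}
Fix $S\ge2$. Let $Q$ be the maximum of $\|a_{S,\tau}\|\,\|a_{S,\tau}^{-1}\|$ over $|\tau|\le1$, with operator norms taken on $\bigwedge V$. Give a primitive subgroup $H$ of rank $i$ the weight $\omega(H)=(2Q)^{i^2}/|H|$, and let $\alpha(\Theta)$ be the largest weight. By \eqref{eq:gon}, $\alpha\asymp_SN$.

If $H\ne H'$ both have rank $i$, then $H\cap H'$ and $H+H'$ have ranks $i-j$ and $i+j$ for some $j\ge1$. So \eqref{eq:gon} gives $\alpha(\Theta)^2\ge(2Q)^2\omega(H)\omega(H')$. In each rank there is thus at most one $H$ with $\omega(H)\ge\alpha(\Theta)/Q$. By the choice of $Q$, a subgroup of largest weight in $a_{S,\tau}\Theta$ is the image of one of these subgroups. We apply Lemma \ref{lem:vector} to the exterior product of a basis of each, and obtain
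\[
\frac12\int_{-1}^1\alpha(a_{S,\tau}\Theta)^{2/k}\de\tau\le C_1\alpha(\Theta)^{2/k},
\]
where $C_1$ does not depend on $S$.

Choose $S$ with $S^\eps\ge C_1$ and iterate $j$ times. By \eqref{eq:group}, the expectation of $\alpha(a_{S^j,\tau}\Theta)^{2/k}$ is at most $S^{j\eps}\alpha(\Theta)^{2/k}$, where $\tau=\sum_{i=0}^{j-1}\tau_iS^{-2i}$ and the $\tau_i$ are independent and uniform in $[-1,1]$. The law of $\tau$ has density $1/2$ on $[-1/2,1/2]$. Replacing $\Theta$ by $a_{1,1/2}\Theta$ proves the lemma for $T=S^j$, and hence for all $T$.
\end{proof}

\begin{lemma}\label{lem:mult}
If $\tau,\tau'\in[0,1]$ and $\eta:=|\tau-\tau'|\ge T^{-2}$, then
\[
N(a_{T,\tau}\Theta)\,N(a_{T,\tau'}\Theta)\lesssim T^{2k}\max\Big(\eta,\frac1{\eta T^2}\Big)^kN(\Theta)^2 .
\]
\end{lemma}

\begin{proof}
We use supremum norms. Let $K_\tau=\{|x|\le T,\ |\xi-\tau x|\le1/T,\ |w|\le1\}$, so that $N(a_{T,\tau}\Theta)=\#(\Theta\cap K_\tau)$. Addition maps $(\Theta\cap K_\tau)\times(\Theta\cap K_{\tau'})$ into $\Theta\cap(K_\tau+K_{\tau'})$, and its fibres have at most $\#(\Theta\cap2K_\tau\cap2K_{\tau'})$ elements. Moreover
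\begin{align*}
K_\tau+K_{\tau'}&\subset\{|x|\le2T,\ |\xi-\tau x|\le3\eta T,\ |w|\le2\},\\
2K_\tau\cap2K_{\tau'}&\subset\{|x|\le4/(\eta T),\ |\xi-\tau x|\le2,\ |w|\le2\}.
\end{align*}
These sets are covered by $O(T^k\max(1,\eta T)^k)$ and $O(\max(1,(\eta T)^{-1})^k)$ unit cubes respectively. Multiplying the two bounds gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
We may assume that $T^2=2^j$. For a half-open dyadic interval $I\subset[0,1)$ with left endpoint $\tau_I$, put
\[
b(I)=|I|\,\big(N(a_{|I|^{-1/2},\tau_I}\Theta)/N(\Theta)\big)^{2/k}.
\]
If $|I|=T^{-2}$ and $\tau\in I$, then $N(a_{T,\tau}\Theta)\asymp N(a_{T,\tau_I}\Theta)$ by \eqref{eq:group}. The proposition is thus equivalent to $\sum_{|J|=2^{-j}}b(J)^p\lesssim1$. By \eqref{eq:group}, we may restate \eqref{eq:cover} and Lemmas \ref{lem:lossy} and \ref{lem:mult} as follows.
\begin{enumerate}
\item[(1)] If $J\subset I$, then $b(J)\lesssim b(I)$. In particular $b(J)\lesssim b([0,1))=1$.
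\item[(2)] The sum of $b(J)$ over all $J\subset I$ with $|J|=2^{-i}|I|$ is $\lesssim_\eps2^{\eps i}b(I)$.
\item[(3)] If $J\ne J'$ have length $2^{-j}$ and $\eta=|\tau_J-\tau_{J'}|$, then $b(J)b(J')\lesssim\max(\eta,2^{-j}/\eta)^2$.
\end{enumerate}
For $0<\lambda\le1$, let $\mathcal J_\lambda$ be the set of $J$ of length $2^{-j}$ with $b(J)\ge\lambda$. We claim that
\begin{equation}\label{eq:level}
\sum_{J\in\mathcal J_\lambda}b(J)\lesssim_\eps\lambda^{-2\eps}.
\end{equation}
By (3) there is $i\ge0$ with $2^i\asymp1/\lambda$ such that any two members of $\mathcal J_\lambda$ satisfy $\eta\ge2^{-i}$ or $\eta\le2^{i-j}$. If $j\le2i$, then \eqref{eq:level} follows from (2). Otherwise, let $I$ have length $2^{-i}$. The members of $\mathcal J_\lambda$ inside $I$ lie in at most two dyadic intervals $I'\subset I$ of length $2^{i-j}$. Using (2), then (1), then (2) again, we get
\[
\sum_{J\in\mathcal J_\lambda}b(J)\lesssim2^{\eps i}\sum_{I'}b(I')\lesssim2^{\eps i}\sum_{|I|=2^{-i}}b(I)\lesssim2^{2\eps i},
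\]
which proves \eqref{eq:level}. Finally, we group the intervals by the size of $b(J)$. This gives $\sum_Jb(J)^p\lesssim\sum_{r\ge0}2^{-r(p-1-2\eps)}$, which is finite for $\eps<(p-1)/2$.
\end{proof}

\section{Upper bounds for ellipsoids}\label{sec:ellipsoid}

We prove Theorem \ref{thm:onescale} in case \textbf{(E)}, using theta series as in \cite{Gotze,BGHM}. Fineness is used only through Lemma \ref{lem:fine}, whose conclusions survive a fixed linear change of variables in $\R^k$. We may therefore assume that $A$ is the unit ball. We take it open, the closed case being identical, and we normalise $\int h=1$. Put
\[
\zeta=T^{-2}-i\tau,\qquad e_\tau(x)=e^{-\pi\zeta|x|^2},\qquad\text{so that}\qquad|\widehat{e_\tau}(\xi)|=|\zeta|^{-k/2}e^{-\pi|\xi|^2/(T|\zeta|)^2}.
\]

\textbf{Reduction to theta series.} Let $f(r)=e^{\pi r/T^2}\chi_{(-\infty,T^2)}(r)$, so that $\chi_{TA}(x)=f(|x|^2)e_0(x)$. The total variation of $f$ is $2e^\pi$, and $|\widehat f(\tau/2)|\lesssim1/|\zeta|$. Lemma \ref{lem:majorant} on the line, with $s=1$ and $R=1/2$, gives $f^\pm=f*\varphi_{1/2}\pm G\in\mathcal B(1/2)$ with $f^-\le f\le f^+$ and $\int G\lesssim1$. Hence $|\widehat{f^\pm}(\tau/2)|\lesssim1/|\zeta|$ for $|\tau|\le1$. The function $\chi_{TA}$ lies between the two functions
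\[
f^\pm(|x|^2)e_0(x)=\frac12\int_{-1}^1\widehat{f^\pm}(\tau/2)\,e_\tau(x)\de\tau .
\]
Their difference has integral $\lesssim\int_0^\infty G(r)r^{k/2-1}e^{-\pi r/T^2}\de r\lesssim T^{k-2}$. By \eqref{eq:sandwich},
\begin{equation}\label{eq:theta}
|D_L(\chi_{TA}\otimes h)|\lesssim T^{k-2}+\int_{-1}^1|D_L(e_\tau\otimes h)|\frac{\de\tau}{|\zeta|}.
\end{equation}

\textbf{First region: $|\tau|\le1/T$.} By \eqref{eq:poisson} and Lemma \ref{lem:fine}(a),
\[
|D_L(e_\tau\otimes h)|\le\sum_{\xi\in\Xi}|\widehat{e_\tau}(\xi')|\lesssim T^k|\zeta|^{k/2}.
\]
This region contributes $O(T^{k/2})$ to \eqref{eq:theta}.

\textbf{Second region: $1/T\le|\tau|\le1$.} The integral of $e_\tau\otimes h$ has modulus $|\zeta|^{-k/2}$, and it also contributes $O(T^{k/2})$. It remains to estimate $\nu_L(e_\tau\otimes h)$. For a Schwartz function $F$, expanding the square and applying Poisson summation gives
\[
|\nu_L(F)|^2\le\covol(L)\sum_{\gamma\in L}\sum_{\xi\in L^\dagger}|\mathcal A_F(\gamma,\xi)|,\qquad\mathcal A_F(\gamma,\xi)=\int F(y+\gamma)\overline{F(y)}e^{-2\pi i\xi\cdot y}\de y .
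\]
The map $F\mapsto\mathcal A_F$ respects tensor products and takes Schwartz functions to Schwartz functions. A Gaussian integral gives
\[
|\mathcal A_{e_\tau}(\gamma',\xi')|=(T/\sqrt2)^k\exp\Big(-\frac\pi2\big(T^{-2}|\gamma'|^2+T^2|\xi'-\tau\gamma'|^2\big)\Big).
\]
Let $\Theta=\{(\gamma',\xi',(\gamma'',\xi'')):\gamma\in L,\ \xi\in L^\dagger\}\subset V$. Fix a Schwartz function $h_0$ with $\widehat{h_0}=1$ on $\B(0,c/2)$. The last two displays and \eqref{eq:cover} give
\begin{equation}\label{eq:weyl}
|\nu_L(e_\tau\otimes h_0)|^2\lesssim T^k\covol(L)\,N(a_{T,\tau}\Theta),
\end{equation}
uniformly in $z$. Since $h=h*h_0$ is an average of translates of $h_0$, the bound \eqref{eq:weyl} also holds for $h$.

Let $\delta=2^{-j}\in[1/T,1]$ and $\delta/2\le|\tau_0|\le\delta$. The number $N(a_{1/\delta,\tau_0}\Theta)$ counts the pairs $(\gamma,\xi)$ which satisfy, in supremum norms,
\[
|\gamma'|\le1/\delta,\qquad|\xi'-\tau_0\gamma'|\le\delta,\qquad|\gamma''|,\,|\xi''|\le1.
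\]
These conditions force $|\xi'|\le2$ and $|\gamma'-\xi'/\tau_0|\le2$. Hence $N(a_{1/\delta,\tau_0}\Theta)\lesssim1/\covol(L)$ by Lemma \ref{lem:fine}(b).

For any lattice $\Theta'\subset V$ and $S\ge1$, Proposition \ref{prop:mean} implies
\[
\int_0^1N(a_{S,\tau}\Theta')^{1/2}\de\tau\lesssim S^{k/2-\sigma}N(\Theta')^{1/2}.
\]
Indeed, for $k\ge5$ we take $p=k/4$, and for $k=4$ we take $p=2/\sigma$ and use H\"older's inequality. Cover $\{\delta/2\le|\tau|\le\delta\}$ by $O(1/\delta)$ intervals $[\tau_0,\tau_0+\delta^2]$ with $\tau_0$ as above. Since $a_{T,\tau_0+\delta^2\tau}=a_{T\delta,\tau}\,a_{1/\delta,\tau_0}$, we obtain from \eqref{eq:weyl}
\[
\int_{\delta/2\le|\tau|\le\delta}|\nu_L(e_\tau\otimes h)|\frac{\de\tau}{|\zeta|}\lesssim T^{k/2}(T\delta)^{k/2-\sigma}.
\]
As $\sigma<k/2$, the sum over $\delta$ is $O(T^{k-\sigma})$. The remaining terms $T^{k-2}$ and $T^{k/2}$ are no larger. This completes the proof of Theorem \ref{thm:onescale}, and therefore of Theorem \ref{thm:main}.\qed

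\section{Lower bounds for the discrepancy}\label{sec:lower}

As in \cite[Section 8]{KL}, we bound the periodic function $z\mapsto\Delta(t\Omega,W;z)$ from below by its Fourier coefficients. Unfolding the sum over $\Gamma$ shows that for every nonzero $\xi\in\Gamma^\dagger$,
\begin{equation}\label{eq:coef}
\int_{\E/\Gamma}|\Delta(t\Omega,W;z)|\de z\ge t^d\,|\widehat{\chi_\Omega}(t\xi_\dwn)|\,|\widehat{\chi_W}(\xi_\lef)| .
\end{equation}

\subsection{Sets with large Fourier coefficients}

\begin{lemma}\label{lem:stripes}
Let $0<s\le1$. Let $\ell_j\in(0,1]$ be a finite or infinite sequence with $\ell_{j+1}\le\ell_j/2$, having a single term if $s=1$. Let $\eta_j\in\R^k$ satisfy $|\eta_j|\le1/\ell_j$. Then there are disjoint open sets $S_j$ with $|\widehat{\chi_{S_j}}(\eta_j)|\asymp\vol(S_j)\asymp\ell_j^s$, such that the union of any subfamily belongs to $\mathcal R_s(M)$. The constants, including $M$, depend only on $k$ and $s$.
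\end{lemma}

\begin{proof}
The numbers $\rho_j=\ell_j^{s/k}\ge\ell_j$ decay geometrically. We can therefore place disjoint balls $\B(y_j,\sqrt k\rho_j)\subset\B(0,C\rho_j)$ along a ray. Let $Q_j$ be an open cube with centre $y_j$, side $2\rho_j$ and an edge parallel to $\eta_j$. Put
\[
S_j=\{y\in Q_j:\cos(2\pi\eta_j\cdot(y-y_j))>1/2\}.
\]
This set fills at least a fifth of $Q_j$, so $|\widehat{\chi_{S_j}}(\eta_j)|\ge\vol(Q_j)/10\asymp\ell_j^s$.

The boundary of $S_j$ lies in $O(\rho_j/\ell_j)$ pieces of hyperplanes, each of diameter $O(\rho_j)$. For $r\le\rho_j$ its $r$-neighbourhood thus has volume $\lesssim\ell_j^s\min(1,r/\ell_j)$. These bounds sum to $O(r^s)$. The sets $S_j$ with $\rho_j<r$ all lie in $\B(0,Cr)$, and together they contribute $O(r^k)$.
\end{proof}

\begin{lemma}\label{lem:window}
Let $0<s\le1$. For every sequence $\eta_n\in\R^m$ there is an open $s$-regular set $W$ with $\limsup_n(1+|\eta_n|)^s|\widehat{\chi_W}(\eta_n)|>0$.
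\end{lemma}

\begin{proof}
We pass to subsequences freely. If the sequence is bounded, a small ball will do. Otherwise we may assume that $|\eta_n|$ grows as fast as we wish.

\textbf{Case 1: $s<1$.} Apply Lemma \ref{lem:stripes} with $\ell_n=1/|\eta_n|$, and decide in turn whether to include each $S_n$ in $W$. For one of the two choices, the Fourier transform at $\eta_n$ of the union built so far has modulus at least $\frac12|\widehat{\chi_{S_n}}(\eta_n)|$. We make that choice. The later sets have total volume $o(\ell_n^s)$, so the claim follows.

\textbf{Case 2: $s=1$.} We build a staircase which is nearly flat for all the frequencies at once. After a rotation we may assume that $\eta_n=q_n(\theta_n,1)$, where $q_n>0$, $q_n\sum_{i>n}q_i^{-1}\le1/10$ and $\theta_n\to0$ in $\R^{m-1}$. After taking a further subsequence and reflecting some coordinates, each coordinate of $\theta_n$ is nondecreasing in $n$. Put $\theta_0=\theta_1$, $F_0=0$, and
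\[
F_n(y)=q_n^{-1}\big\lfloor q_n\big(F_{n-1}(y)+(\theta_n-\theta_{n-1})\cdot y\big)\big\rfloor,\qquad y\in\R^{m-1}.
\]
Each $F_n$ is nondecreasing in every coordinate. The functions $f_n(y)=F_n(y)-\theta_n\cdot y$ satisfy $|f_n-f_{n-1}|\le1/q_n$. Hence $f_n$ and $F_n$ have a common limit $f$, which is locally bounded and nondecreasing in every coordinate. Moreover, $q_n(f(y)+\theta_n\cdot y)$ is within $1/10$ of the integer $q_nF_n(y)$.

Since $\int_0^1\sin^2(\pi q_nb)\de b\to1/2$, there is $b>0$ with $\limsup|\sin(\pi q_nb)|>0$. Let $W$ be the interior of the set
\[
\{(y,w):y\in(0,1)^{m-1},\ f(y)<w<f(y)+b\}.
\]
Suppose that $(y,w)$ is within $r$ of the boundary of this set, but not within $2r$ of its lateral faces. Then $w$ or $w-b$ lies between $f(y-2r\mathbf 1)-2r$ and $f(y+2r\mathbf 1)+2r$, where $\mathbf 1=(1,\dots,1)$. The integral of $f(y+2r\mathbf 1)-f(y-2r\mathbf 1)$ over the unit cube is $O(r)$, because it is the difference of the integrals of $f$ over two nearby cubes. So the boundary is null and $W$ is $1$-regular. Finally,
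\[
|\widehat{\chi_W}(\eta_n)|=\frac{|\sin(\pi q_nb)|}{\pi q_n}\,\Big|\int_{(0,1)^{m-1}}e^{-2\pi iq_n(f(y)+\theta_n\cdot y)}\de y\Big|\ge\frac{|\sin(\pi q_nb)|}{2\pi q_n}.
\]
When $m=1$ the construction gives an interval.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\xi^{(n)}$ attain the minimum defining $\psi_\Gamma(Kt_n)$. Then $|t_n\xi^{(n)}_\dwn\cdot x|\le1/6$ for $x\in\Omega$, so $|\widehat{\chi_\Omega}(t_n\xi^{(n)}_\dwn)|\ge\vol(\Omega)/2$. Apply Lemma \ref{lem:window} to $\eta_n=\xi^{(n)}_\lef$ and use \eqref{eq:coef}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
The condition on $\psi$ gives $\int_1^tu^{\sigma-1}\psi(u)^{-s}\de u\lesssim t^\sigma\psi(t)^{-s}$. So (i) implies (ii), by Theorem \ref{thm:main}. It also gives $\psi(Kt)\asymp\psi(t)$. If (i) fails, there are $t_n\to\infty$ with $\psi_\Gamma(Kt_n)/\psi(t_n)\to0$, and Theorem \ref{thm:lower} provides a window for which (ii) fails.
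\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The upper bound is Theorem \ref{thm:main}. Let $s,\sigma<1$, and recall the sum $\Sigma$ from \eqref{eq:dyadic}. Group its indices $j$ by the value of $\lfloor\log_2\psi_\Gamma(2^j)\rfloor$. The sum over a group is comparable to its last term. We keep only these last indices, and among them only those for which $\lfloor\log_2\psi_\Gamma(2^j)\rfloor$ has a suitable parity. This leaves a set $\mathcal I$ which carries a fixed proportion of $\Sigma$, and along which $\psi_\Gamma(2^j)$ at least doubles at each step.

For $j\in\mathcal I$, let $\xi^{(j)}$ attain $\psi_\Gamma(2^j)$. We apply Lemma \ref{lem:stripes} twice. With exponent $s$, $\ell_j=1/\psi_\Gamma(2^j)$ and $\eta_j=\xi^{(j)}_\lef$, it gives sets $W_j\subset\E_\lef$. With exponent $\sigma$, $\ell_j=2^j/t$ and $\eta_j=t\xi^{(j)}_\dwn$, taken in reverse order, it gives sets $\Omega_j\subset\E_\dwn$. Put $b_{ij}=\Delta(t\Omega_i,W_j;z)$. Summing \eqref{eq:coef} over $j$ shows that for some $z$,
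\[
\sum_{j\in\mathcal I}|b_{jj}|\gtrsim t^d\sum_{j\in\mathcal I}(2^j/t)^\sigma\psi_\Gamma(2^j)^{-s}\gtrsim t^{d-\sigma}\Sigma .
\]
The left-hand side is the mean of $\sum_{i,j}\epsilon_i\operatorname{sgn}(b_{ii})\epsilon_jb_{ij}$ over all choices of signs $\epsilon_i$. For each choice, split both ranges of summation according to the sign of the coefficient. This writes the double sum as four terms of the form $\pm\Delta(t\Omega,W;z)$, where $\Omega$ is a union of some $\Omega_i$ and $W$ is a union of some $W_j$. Hence $4\Delta^*_{\sigma,s}(t)\ge\sum_j|b_{jj}|$, as required.

For the last assertion, let $\xi$ attain $\psi_\Gamma(u)$. Use Lemma \ref{lem:stripes} with the single terms $\ell=u/t$ and $\ell=1/\psi_\Gamma(u)$, and apply \eqref{eq:coef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
(i) The lower bound follows from Theorem \ref{thm:main}, because $\psi_\Gamma(u)\gtrsim_\eps u^{\mu-\eps}$. For the upper bound, apply Theorem \ref{thm:lower} to a sequence with $\log\psi_\Gamma(Kt_n)/\log t_n\to\mu$.

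(ii) By (i) it suffices to find a cube with $\beta_s\le1$. Fix $\xi\in\Gamma^\dagger$ with $\xi_\dwn\ne0$. Let $\Omega$ be a unit cube with an edge parallel to $\xi_\dwn$, and let $W$ be a small ball. The right-hand side of \eqref{eq:coef} is then a positive multiple of $t^{d-1}|\sin(\pi t|\xi_\dwn|)|$.

(iii) For $d\ge4$ the lower bound follows from (i) and \textbf{(E)}. For $d=1$ we have $\mu s\le1$, and we use \textbf{(R)}. For $d\in\{2,3\}$ we use \textbf{(C)}, noting that $m\ge2$ forces $\mu s\le d/2\le\frac{2d}{d+1}$.

Now suppose that $|\gamma|^2\in\Z$ on $\Gamma$, and take $W=\B(0,1/2)$ and $z=0$. If $\gamma_\lef\in W$, then $|\gamma_\dwn|^2\in\Z-[0,1/4)$. For each integer $N\ge1$, the count is therefore the same at $t^2=N+1/4$ and at $t^2=N+1/2$. The two volume terms differ by an amount $\asymp t^{d-2}$. Thus $\beta_s(\Omega)\le2$, and (i) finishes the proof.
\end{proof}

\begin{remark}\label{rem:rotate}
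For any $\Gamma$ there is a linear automorphism $g$ preserving $\E_\dwn$ such that $g\Gamma$ is a rotated copy of $\Z^{d+m}$: map $\Gamma$ to $\Z^{d+m}$, then rotate the image of $\E_\dwn$ back into place. The inverse transpose of $g$ preserves $\E_\lef$, so it changes $|\xi_\dwn|$ and $|\xi|$ by bounded factors. Hence $\mu(g\Gamma)=\mu(\Gamma)$.
\end{remark}

\begin{remark}\label{rem:jump}
Slow growth of $\psi$ alone does not imply \eqref{eq:KL}. Let $d=m=1$, and let $\alpha$ have convergents $p_n/q_n$ with $q_{n+1}\ge\exp(q_n^n)$. Define $\Gamma$ by $\Gamma^\dagger=\{(p-q\alpha,\ q+p\alpha):p,q\in\Z\}$. Neither lattice has a nonzero point on an axis. The function
\[
\psi(u)=\frac u{1+u}\min\big(\psi_\Gamma(u)-1,\ \log(1+u)\big)
\]
is increasing, unbounded and slowly growing, and $\Gamma^\dagger$ is $\psi$-repellent.

Let $\xi^{(n)}$ correspond to $(p_n,q_n)$, and put $t_n=3/(2|\xi^{(n)}_\dwn|)\asymp q_{n+1}$. The best approximation property of convergents gives $\psi_\Gamma(t_n)\gtrsim q_{n+1}$, so $\psi(t_n)\gtrsim q_n^n$. Take $\Omega=(0,1)$, and let $W$ be the interval given by Lemma \ref{lem:window} for $\eta_n=\xi^{(n)}_\lef$. By \eqref{eq:coef}, $\sup_z|\Delta(t_n\Omega,W;z)|\gtrsim t_n/q_n$ along a subsequence. This is not $O(t_n\psi(t_n)^{-\kappa})$ for any $\kappa>0$.
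\end{remark}

\end{document}
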